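# Determinant of periods and correspondences without fixed points

Claude

*Autonomous unpublished manuscript*

We prove a converse of the holomorphic Lefschetz fixed point theorem for algebraic correspondences over $\overline{\mathbb Q}$. We use it to reduce the period part of Deligne's conjecture on motives of rank 1 to the case of correspondences without fixed points. We do not prove the conjecture itself.

Conjecture 8.1 (iii) of [D1] predicts that a motive of rank 1 comes from an algebraic Hecke character. In particular its periods should be products of periods of CM abelian varieties, with exponents determined by the Hodge type. For an abelian field of coefficients this is the conjecture of Gross and Deligne [Gr].

The prediction is known for motives of abelian varieties by Shimura [Sh] and Deligne [D2]; see [KO] for a recent refinement. Saito and Terasoma [ST] showed that the expected property passes from a local system to the determinant of its cohomology. From their formula Fresán [F] deduced the prediction for the alternating determinants of the eigenspaces of an automorphism of finite order, improving on Maillot and Roessler [MR]. These arguments use the finite group in an essential way. A general motive, however, is cut out by an arbitrary correspondence.

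To any correspondence $z$ we attach an element
$$\mathrm{Per}(z)=\sum_\alpha\alpha\otimes \mathrm{per}_\alpha(z)\in\overline{\mathbb Q}\otimes_{\mathbb Q}(\mathbb C^\times/\overline{\mathbb Q}^\times),$$
where $\mathrm{per}_\alpha(z)$ is the alternating determinant of the periods of the eigenspaces with eigenvalue $\alpha$. If $z$ generates a non-trivial finite group acting freely, the unramified case of Theorem 1 of [ST] gives $\mathrm{Per}(z)=0$. Theorem 2 in Section 4 shows that this vanishing, for all correspondences without fixed points, is equivalent to the predicted formula for every $\mathrm{per}_\alpha(z)$ and every correspondence $z$. The vanishing statement mentions no Hodge type, no abelian variety and no $\Gamma$-function.

The geometric result behind this is Theorem 1, which is unconditional. On a variety with ample and globally generated cotangent bundle, it determines the correspondences that can be moved off the diagonal. It follows that on any smooth projective variety over $\overline{\mathbb Q}$, a correspondence with vanishing holomorphic Lefschetz numbers can be moved off the diagonal, up to homological equivalence, on a generically finite covering.

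The proof contracts the diagonal and computes $K_0$ of its infinitesimal neighborhoods. The use of thickenings of an exceptional locus comes from Krishna and Srinivas [KS]. The description of formal $K_0$ by the Hodge filtration comes from Bloch, Esnault and Kerz [BEK] and Morrow [M].

The paper is arranged as follows. Section 1 defines $\mathrm{Per}(z)$ and proves its formal properties. Section 2 computes the infinitesimal obstructions along the diagonal. Section 3 passes to a Zariski neighborhood and constructs the coverings. Theorems 1 and 2 are proved in Section 4. Section 5 proves the $\ell$-adic analogue of the vanishing statement and shows that it fails in positive characteristic.

## 1. Correspondences and determinants

We put $k=\overline{\mathbb Q}\subset\mathbb C$. A variety means a connected smooth projective $k$-scheme, and Chow groups have rational coefficients. A correspondence on a variety $X$ of dimension $n$ is an element $z\in CH^n(X\times X)$. It acts on cohomology by $a\mapsto pr_{2*}(cl(z)\cup pr_1^*a)$. We say that $z$ is *without fixed points* if it is represented by a cycle whose support is disjoint from the diagonal $\Delta$.

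Let $M$ be the category of triples $(H_{dR},H_B,\rho)$, consisting of two finite dimensional $k$-vector spaces and an isomorphism $\rho:H_{dR}\otimes_k\mathbb C\to H_B\otimes_k\mathbb C$. It is a $k$-linear abelian tensor category. The group $\Pi=\mathbb C^\times/k^\times$ is a $\mathbb Q$-vector space, which we write additively. The determinant of $\rho$ defines $\mathrm{per}(H)\in\Pi$. It is additive in exact sequences.

De Rham cohomology and Betti cohomology with coefficients in $k$ define objects $H^i(X)$ of $M$. For $\alpha\in k$, a subscript $\alpha$ denotes the generalized eigenspace of $z$. We put
$$\mathrm{per}_\alpha(z)=\sum_i(-1)^i\mathrm{per}(H^i(X)_\alpha),\qquad \mathrm{Per}(z)=\sum_\alpha\alpha\otimes\mathrm{per}_\alpha(z)\in k\otimes_{\mathbb Q}\Pi .$$

**Lemma 1.1.** *The map $z\mapsto\mathrm{Per}(z)$ is $\mathbb Q$-linear and factors through homological equivalence.*

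*Proof.* Let $H$ be an object of $M$, and let $J$ be the radical of the finite dimensional $k$-algebra $\mathrm{End}(H)$. The algebra $\mathrm{End}(H)/J=\prod_sM_{r_s}(k)$ acts on $\bigoplus_jJ^jH/J^{j+1}H$. Hence this object has the form $\bigoplus_sk^{r_s}\otimes N_s$. For $a\in \mathrm{End}(H)$ with image $(a_s)$ we get
$$\sum_\alpha\alpha\otimes\mathrm{per}(H_\alpha)=\sum_s\mathrm{Tr}(a_s)\otimes\mathrm{per}(N_s),$$
which is additive in $a$. ∎

For $u\in\mathrm{End}_{\mathcal O_X}(\Omega^p_X)$ we put
$$L_p(u,z)=\sum_q(-1)^q\,\mathrm{Tr}(u\circ z:H^q(X,\Omega_X^p)).$$
The holomorphic Lefschetz numbers of $z$ are the numbers $L_p(z)=L_p(1,z)$. We put
$$L(z;y)=\sum_pL_p(z)(-y)^p\in k[y],\qquad\chi(z)=L(z;1),\qquad\iota(z)=L'(z;1).$$
Thus $\chi(z)\in\mathbb Q$ is the ordinary Lefschetz number, and
$$\iota(z)=\sum_{p,q}(-1)^{p+q}\,p\,\mathrm{Tr}(z:H^q(X,\Omega^p_X)).$$
If $z$ is the pull-back by an endomorphism with non-degenerate fixed points, the formula of Atiyah and Bott [AB] gives $\iota(z)=\sum\lambda/(\lambda-1)$. Here $\lambda$ runs over the eigenvalues of the differential at all the fixed points.

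**Lemma 1.2.** *(1) For correspondences $z$ on $X$ and $z'$ on $X'$, the correspondence $z\times z'$ on $X\times X'$ satisfies*
$$L(z\times z';y)=L(z;y)L(z';y),\qquad \mathrm{Per}(z\times z')=\chi(z')\mathrm{Per}(z)+\chi(z)\mathrm{Per}(z').$$

*(2) For $a,a'\in\mathbb Q$ there is a correspondence $w$ on $X\times X'$ with*
$$L(w;y)=aL(z;y)+a'L(z';y),\qquad \mathrm{Per}(w)=a\,\mathrm{Per}(z)+a'\,\mathrm{Per}(z').$$

*(3) Let $f:X'\to X$ be a generically finite surjection of varieties, and put $z_f=(\deg f)^{-1}(f\times f)^*z$. Then $L(z_f;y)=L(z;y)$ and $\mathrm{Per}(z_f)=\mathrm{Per}(z)$.*

*Proof.* (1) follows from the Künneth formula, the rationality of $\chi$, and the equality
$$\mathrm{per}(H\otimes H')=\dim H'\cdot\mathrm{per}(H)+\dim H\cdot\mathrm{per}(H').$$

(2) For a closed point $x$, the correspondence $e_X=x\times X$ is the projector on $H^0(X)$. It has $L=1$ and $\mathrm{Per}=0$. Take $w=a\,z\times e_{X'}+a'\,e_X\times z'$ and apply (1) and Lemma 1.1.

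(3) On $H^*(X')=f^*H^*(X)\oplus\mathrm{Ker}\,f_*$, the correspondence $z_f$ acts as $z\oplus0$. ∎

Let $\mathbb Q^{cm}\subset k$ be the union of the CM fields. We put
$$V=\{x\in\mathbb Q^{cm};\ x+\bar x\in\mathbb Q\},\qquad \Lambda=\mathbb Q+(y-1)V+(y-1)^2\mathbb Q^{cm}[y].$$
The space $V$ contains $1$ and all purely imaginary elements of $\mathbb Q^{cm}$. So products of two elements of $V$ span $\mathbb Q^{cm}$. Therefore $\Lambda$ is the $\mathbb Q$-algebra generated by $(y-1)V$.

**Lemma 1.3.** *We have $L(z;y)\in\Lambda$.*

*Proof.* The endomorphism algebra of the polarizable Hodge structure $H^i(X(\mathbb C),\mathbb Q)$ is semisimple and has a positive involution. Its center is a product of totally real and CM fields. The trace of $z$ on $H^{p,q}$ is an integral combination of conjugates of reduced traces, so it lies in $\mathbb Q^{cm}$. Its complex conjugate is the trace on $H^{q,p}$. Hence
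$$\iota(z)+\overline{\iota(z)}=\sum_i(-1)^i\,i\,\mathrm{Tr}(z:H^i)\in\mathbb Q .$$ ∎

## 2. Infinitesimal neighborhoods of the diagonal

Let $X$ be a variety of dimension $n\ge1$, and put $W=X\times X$. We identify $\Delta$ with $X$. Let $\mathcal I$ be its ideal, and let $\Delta_m$ be the subscheme defined by $\mathcal I^m$. For a correspondence $z$, let
$$\lambda(z)\in H^n(X,\Omega^n_W|_\Delta)$$
be the restriction of its class in $H^n(W,\Omega_W^n)$. Here $|_\Delta$ denotes restriction as a vector bundle.

**Lemma 2.1.** *We have $\lambda(z)=0$ if and only if $L_p(u,z)=0$ for all $p$ and all $u\in\mathrm{End}(\Omega_X^p)$.*

*Proof.* We have $\Omega^n_W|_\Delta=\bigoplus_p\Omega_X^{n-p}\otimes\Omega_X^p$. By Serre duality, the dual of $H^n(X,\Omega_X^{n-p}\otimes\Omega_X^p)$ is $\mathrm{End}(\Omega^p_X)$, where $u$ acts through the map $a\otimes b\mapsto a\wedge u(b)$ to $\Omega^n_X$.

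Let $\gamma$ be the class obtained by applying $1\boxtimes u$ to the component of $cl(z)$ in $H^n(W,\Omega_X^{n-p}\boxtimes\Omega_X^p)$. The pairing of $\lambda(z)$ with $u$ is $\int_X\Delta^*\gamma$. The class $\gamma$ acts as $u\circ z$ on $H^*(X,\Omega_X^p)$, and as $0$ on the rest of the Hodge cohomology. The Lefschetz trace formula in Hodge cohomology therefore gives $\int_X\Delta^*\gamma=(-1)^pL_p(u,z)$. ∎

We filter the de Rham complex by the subcomplexes
$$F^m\Omega^q_W=\mathcal I^{m-q}\Omega_W^q,$$
where $\mathcal I^j=\mathcal O_W$ for $j\le0$. For $m>n$ we put
$$C_m=\Omega_W^\bullet/F^m,\qquad N_m=\mathrm{Ker}(\Delta^*:C_m\to\Omega_X^\bullet).$$
These are complexes of Zariski sheaves on $X$. The pull-back $pr_1^*$ gives a splitting $C_m=\Omega_X^\bullet\oplus N_m$.

**Lemma 2.2.** *The complex $N_m$ is acyclic.*

*Proof.* The graded complex
$$\mathrm{gr}^j_F=\big(\mathrm{Sym}^{j-q}(\mathcal I/\mathcal I^2)\otimes\Omega^q_W|_\Delta\big)_q$$
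has an $\mathcal O_X$-linear differential. By the decomposition $\Omega^1_W|_\Delta=\Omega_X^1\oplus\mathcal I/\mathcal I^2$, it is the direct sum over $c$ of the tensor products of $\Omega^c_X[-c]$ with the Koszul complex of weight $j-c$ of $\mathcal I/\mathcal I^2$. In characteristic $0$ the Koszul complexes of positive weight are exact. Hence $\mathrm{gr}_F^j\to\Omega^j_X[-j]$ is a quasi-isomorphism for every $j$, and so is $C_m\to\Omega_X^\bullet$. ∎

**Lemma 2.3.** *Assume that the canonical bundle $K_X$ is ample. Then for $m>n$ the natural map*
$$\mathbb H^{2n}(X,N_m^{\ge n})\to H^n(X,\Omega_W^n|_\Delta)$$
*is injective.*

*Proof.* First we show that $H^n(X,(\Omega_X^1)^{\otimes j})=0$ for $j>n$. The dual space is $H^0(X,K_X\otimes T_X^{\otimes j})$. By the theorem of Aubin and Yau, $X(\mathbb C)$ has a Kähler–Einstein metric of negative Ricci curvature. The mean curvature of $K_X\otimes T_X^{\otimes j}$ is then a positive multiple of $n-j$. So this bundle has no non-zero section, by Bochner's vanishing theorem ([Ko] Chapter III).

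Each term of $\mathrm{gr}^j_F$ is a direct summand of a sum of copies of $(\Omega^1_X)^{\otimes j}$. It follows that $H^n$ vanishes on each term of
$$G=F^{n+1}/F^m=\mathrm{Ker}(N_m\to N_{n+1}).$$

Write $Z^n$ for the sheaf of cocycles of degree $n$. By Lemma 2.2, the complexes $G$, $N_m$ and $N_{n+1}$ are acyclic. Hence $\mathbb H^{2n}(X,N_m^{\ge n})=H^n(X,Z^nN_m)$, and the sequence
$$0\to Z^nG\to Z^nN_m\to Z^nN_{n+1}\to0$$
is exact. The sheaf $Z^nG$ is a quotient of $G^{n-1}$. The functor $H^n$ is right exact on abelian sheaves on $X$, so $H^n(X,Z^nG)=0$. Thus $H^n(X,Z^nN_m)$ injects into $H^n(X,Z^nN_{n+1})$.

Finally, $N_{n+1}$ vanishes in degrees $>n$. So
$$Z^nN_{n+1}=\mathrm{Ker}(\Omega_W^n|_\Delta\to\Omega^n_X),$$
and this is a direct summand of $\Omega^n_W|_\Delta$. ∎

We recall three facts on Hochschild and cyclic homology over $\mathbb Q$. Since $k$ is algebraic over $\mathbb Q$, differentials over $k$ and over $\mathbb Q$ agree. The formula
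$$\mu(a_0\otimes\cdots\otimes a_i)=a_0\,da_1\cdots da_i/i!$$
defines a map of mixed complexes from the Hochschild complex to $(\Omega^\bullet,0,d)$. For a $k$-scheme $T$ of finite type, it induces $\mu:HN_0(T)\to\bigoplus_r\mathbb H^{2r}(T,\Omega_T^{\ge r})$.

1. For a nilpotent ideal in a $\mathbb Q$-algebra, the Chern character identifies relative $K$-theory with relative negative cyclic homology, and relative periodic cyclic homology vanishes [Go1], [Go2]. By Zariski descent the same holds for the pair $(\Delta_m,\Delta)$; see [CHW].
2. For a smooth $k$-algebra $A$, an ideal $I$ and $i\ge0$, the map $\mu:\{HH_i(A/I^m)\}_m\to\{\Omega^i_{A/I^m}\}_m$ is an isomorphism of pro-groups [CHW], [M].
3. For smooth $T$, the composite $K_0(T)\to HN_0(T)\to\bigoplus_r\mathbb H^{2r}(T,\Omega_T^{\ge r})$ is the Chern character in filtered de Rham cohomology [W].

**Proposition 1.** *Assume that $K_X$ is ample. Let $\xi\in K_0(W)$ be an element whose Chern character is a correspondence $z\in CH^n(W)$. If $\xi|_\Delta=0$ and $\lambda(z)=0$, then $\xi|_{\Delta_m}=0$ in $K_0(\Delta_m)$ for every $m$.*

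*Proof.* Consider the class $cl(z)\in\mathbb H^{2n}(W,\Omega_W^{\ge n})$. Its image in
$$\mathbb H^{2n}(X,C_m^{\ge n})=H^n(X,\Omega_X^n)\oplus\mathbb H^{2n}(X,N_m^{\ge n})$$
is zero, by $\lambda(z)=0$ and Lemma 2.3. The kernel of $\Omega_W^\bullet\to\Omega^\bullet_{\Delta_m}$ lies between $F^{m+2n}$ and $F^m$. Hence $cl(z)$ vanishes in $\mathbb H^{2n}(\Delta_m,\Omega^{\ge n}_{\Delta_m})$ for every $m$.

We put $R_m=\mathrm{Ker}(\Omega^\bullet_{\Delta_m}\to\Omega_X^\bullet)$. The same inclusions show that the pro-complexes $\{R_m\}$ and $\{N_m\}$ are isomorphic. Since $pr_1$ is a retraction of $\Delta_m$ onto $\Delta$, the relative groups below are direct summands of the absolute ones. We have a commutative diagram
$$\begin{array}{ccc}
HC_{-1}(\Delta_m,\Delta)&\longrightarrow&HN_0(\Delta_m,\Delta)\\
\downarrow&&\downarrow\\
\bigoplus_r\mathbb H^{2r-1}(X,R_m^{<r})&\longrightarrow&\bigoplus_r\mathbb H^{2r}(X,R_m^{\ge r}).
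\end{array}$$
The upper arrow is an isomorphism by (1). The lower arrow is a pro-isomorphism by Lemma 2.2. By (2) and Connes' exact sequence, $\mu$ is a pro-isomorphism on each $HC_i$ over an affine open set. A finite affine covering then shows that the left arrow is a pro-isomorphism. Hence so is the right arrow.

By (1) again, the maps
$$K_0(\Delta_m,\Delta)\to\bigoplus_r\mathbb H^{2r}(X,R_m^{\ge r})$$
form a pro-isomorphism. The elements $\xi|_{\Delta_m}$ form a compatible system in the groups on the left. Their images vanish by (3) and the first paragraph. So they are all zero. ∎

## 3. Contraction of the diagonal

We keep the notation of Section 2 and consider the condition

$(\star)$ The bundle $\Omega_X^1$ is ample and generated by global sections.

It implies that $K_X$ is ample.

**Lemma 3.1.** *Assume $(\star)$. There are a proper morphism $\pi:W\to Y$ of $k$-schemes of finite type and a closed point $o\in Y$ with the following properties. The set $\pi^{-1}(o)$ is $\Delta$, and $\pi$ is an isomorphism over $U-\{o\}$ for some open neighborhood $U$ of $o$.*

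*Proof.* The Albanese map $a:X\to A$ is unramified. Define $d:W\to A$ by $d(x,x')=a(x)-a(x')$. Then $\Delta$ is an open and closed subscheme of $d^{-1}(0)=X\times_AX$. Let $W'$ be the complement in $W$ of the other components of this fiber.

The map $d$ lifts to $\tilde d:\mathrm{Bl}_\Delta W'\to\mathrm{Bl}_0A$. Over the exceptional divisor, $\tilde d$ is the map from the bundle of tangent lines of $X$ to the space of lines in $\mathrm{Lie}\,A$. This map is finite because $\Omega^1_X$ is ample. The quasi-finite locus of $\tilde d$ is open. Hence $d$ is quasi-finite on $W''-\Delta$ for some open neighborhood $W''$ of $\Delta$.

Let $W\xrightarrow{\pi}Y\to A$ be the Stein factorization of $d$. Then $\Delta$ is a fiber $\pi^{-1}(o)$. Choose $U$ with $\pi^{-1}(U)\subset W''$. Over $U-\{o\}$ the map $\pi$ is finite and $\pi_*\mathcal O_W=\mathcal O_Y$. So it is an isomorphism there. ∎

**Proposition 2.** *Assume $(\star)$. If $\xi\in K_0(W)$ vanishes on every $\Delta_m$, then it vanishes on a Zariski neighborhood of $\Delta$.*

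*Proof.* Let $(\mathcal O,\mathfrak m)$ be the local ring of $Y$ at $o$, and put $W_{\mathcal O}=W\times_Y\mathrm{Spec}\,\mathcal O$. The map $W_{\mathcal O}\to\mathrm{Spec}\,\mathcal O$ is proper, and it is an isomorphism off the closed point. Let $E_m\subset W_{\mathcal O}$ be defined by $\mathfrak m^m$. For such a map, pro-cdh descent ([KST] Theorem A) gives an exact sequence of pro-groups
$$K_0(\mathcal O)\to K_0(W_{\mathcal O})\oplus\{K_0(\mathcal O/\mathfrak m^m)\}_m\to\{K_0(E_m)\}_m .$$
Each $E_m$ is contained in some $\Delta_{m'}$, so $(\xi,0)$ maps to zero. Hence $\xi|_{W_{\mathcal O}}$ comes from $K_0(\mathcal O)=\mathbb Z$. It has rank $0$, so it is zero. Since $K_0(W_{\mathcal O})=\varinjlim_{U\ni o}K_0(\pi^{-1}(U))$, the assertion follows. ∎

Next we show that every variety is covered by one satisfying $(\star)$.

**Proposition 3.** *Let $X$ be a variety of dimension $n\geq 1$. There is a generically finite surjection $X'\to X$ from a variety satisfying $(\star)$ and $\mathrm{End}(\Omega^p_{X'})=k$ for $0\le p\le n$.*

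*Proof.* By Debarre [De], a general complete intersection of sufficiently ample divisors in an abelian variety has ample cotangent bundle, provided its codimension is at least its dimension. Hence there is a variety $B$ of dimension $b=2n$ satisfying $(\star)$.

We put $P=X\times B$. Let $X'\subset P$ be the zero locus of a general $f\in H^0(P,\mathcal L)^b$, where $\mathcal L$ is a sufficiently high power of a very ample bundle. Then $X'$ is smooth and connected of dimension $n$. It meets every $x\times B$, so $X'\to X$ is a generically finite surjection.

We check $(\star)$. At a given point $x\in P$, the equation $f(x)=0$ imposes $b$ conditions on $f$. Non-injectivity of $df_x$ on the tangent space of the factor $X$ imposes $b-n+1$ more. Since $2b-n+1>\dim P$, the map $X'\to B$ is unramified, and hence finite. Thus $\Omega^1_{X'}$ is a quotient of an ample and globally generated bundle.

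It remains to treat $\mathrm{End}(\Omega_{X'}^p)$ for $0<p<n$. By the Lefschetz hyperplane theorem, $H=H^0(P,\Omega^p_P)$ is equal to $H^0(X',\Omega^p_{X'})$. Let $\mathbb G\to P$ be the Grassmann bundle of tangent $n$-planes, with tautological subbundle $\mathcal S$. Let $\mathbb G^\circ$ be the open set of planes that inject into the tangent space of $B$. Its complement has codimension $b-n+1\ge2$.

For $\tau\in\mathbb G^\circ$, the evaluation map $H\to\wedge^p\tau^*$ is surjective. Let $H_\tau$ be its kernel, and put
$$\mathfrak a=\{\varphi\in\mathrm{End}_k(H);\ \varphi(H_\tau)\subset H_\tau\text{ for all }\tau\in\mathbb G^\circ\}.$$
An element of $\mathfrak a$ induces an endomorphism of $\wedge^p\mathcal S^*$ on $\mathbb G^\circ$, which extends to $\mathbb G$. On a Grassmannian, the bundle $\wedge^p\mathcal S^*$ has only scalar endomorphisms. Since $P$ is projective and connected, the induced endomorphism is multiplication by a constant.

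As $\mathrm{End}_k(H)$ has finite dimension, finitely many planes $\tau_1,\dots,\tau_s$ suffice to define $\mathfrak a$. By semicontinuity, the $s$-tuples with this property form a dense open set $\mathcal U\subset(\mathbb G^\circ)^s$. We take $\mathcal L$ so that its sections realize arbitrary 1-jets at any $s$ distinct points.

The tuples $(f,x_1,\dots,x_s)$, where the $x_i$ are distinct zeros of $f$, form a vector bundle over the configuration space of $P$. This is an irreducible scheme dominating $H^0(P,\mathcal L)^b$. The condition $(\mathrm{Ker}\,df_{x_i})_i\in\mathcal U$ defines a non-empty open subset of it. Hence a general $X'$ has $s$ tangent planes that define $\mathfrak a$.

An endomorphism $u$ of $\Omega_{X'}^p$ acts on $H$. It preserves $H_\tau$ for every tangent plane $\tau$ of $X'$, so its action on $H$ lies in $\mathfrak a$. Therefore $u$ is a constant. ∎

## 4. Main results

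**Theorem 1.** *Let $z$ be a correspondence on a variety $X$ of dimension $n\ge1$ over $\overline{\mathbb Q}$. If $z$ is without fixed points, then*

1. *$\Delta^*z=0$ in $CH^n(X)$;*
2. *$L_p(u,z)=0$ for all $p$ and all $u\in\mathrm{End}(\Omega_X^p)$.*

*If $\Omega^1_X$ is ample and globally generated, then conversely (1) and (2) imply that $z$ is without fixed points.*

*Proof.* A correspondence without fixed points vanishes on a neighborhood of $\Delta$. This gives (1) and $\lambda(z)=0$. Then (2) follows from Lemma 2.1.

Conversely, assume $(\star)$, (1) and (2). The Chern character is an isomorphism with rational coefficients and commutes with pull-back. After multiplying $z$ by a positive integer, we may therefore write $z=ch(\xi)$ with $\xi\in K_0(W)$ and $\xi|_\Delta=0$. By Lemma 2.1 and Propositions 1 and 2, $\xi$ vanishes on an open neighborhood $W'$ of $\Delta$. Hence $z|_{W'}=0$. By the localization sequence, $z$ is represented by a cycle on $W-W'$. ∎

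**Corollary.** *Let $z$ be a correspondence on an arbitrary variety $X$ of positive dimension. The following conditions are equivalent.*

1. *$L_p(z)=0$ for all $p$.*
2. *There is a generically finite surjection of varieties $f:X'\to X$ such that $z_f$ is homologically equivalent to a correspondence without fixed points.*

*One covering $f$ serves for all $z$ satisfying (1).*

*Proof.* Condition (2) implies (1) by Theorem 1 and Lemma 1.2 (3).

Assume (1), and take $f$ as in Proposition 3. The 0-cycle $c=\Delta^*z_f$ has degree $\chi(z)=0$. So $z_f-c\times X'$ is homologically equivalent to $z_f$, and it satisfies condition (1) of Theorem 1. It also satisfies condition (2) there, because $\mathrm{End}(\Omega^p_{X'})=k$. ∎

**Example.** Let $X$ be a curve of genus at least 2 with Jacobian $J$. An element of $\mathrm{End}(J)\otimes\mathbb Q$ is induced by a correspondence without fixed points if and only if its trace on $H^0(X,\Omega_X^1)$ is rational. Indeed, this is exactly the condition under which horizontal and vertical divisors can be added so that (1) and (2) of Theorem 1 hold.

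We turn to periods. Let $\Gamma=\mathrm{Gal}(k/\mathbb Q)$. For a correspondence $z$ and $\alpha\in k$ we put
$$h_\alpha=\sum_{p,q}(-1)^{p+q}\,p\,\dim H^q(X,\Omega_X^p)_\alpha,\qquad t_\alpha(\sigma)=h_{\sigma\alpha}\quad(\sigma\in\Gamma).$$
The function $t_\alpha$ is the Hodge type of the alternating determinant of the $\alpha$-eigenspaces.

Let $A$ be an abelian variety over $k$ of CM type $(K,\Phi)$, where $\Phi$ is the set of characters of $K$ on $H^0(A,\Omega^1_A)$. For $\tau:K\to k$, let $t_{A,\tau}$ be the characteristic function of $\{\sigma\in\Gamma;\ \sigma\tau\in\Phi\}$. Let $S$ be the $\mathbb Q$-vector space spanned by all the functions $t_{A,\tau}$. We use the following theorem of Shimura and Deligne [Sh], [D2].

*There is a unique $\mathbb Q$-linear map $P:S\to\Pi$ such that $P(t_{A,\tau})=\mathrm{per}(H^1(A)_\tau)$ for all $A$ and $\tau$.*

We regard $k\otimes_{\mathbb Q}S$ as a space of $k$-valued functions on $\Gamma$. For $x\in k$, let $\hat x$ be the function $\sigma\mapsto\sigma^{-1}x$. For $a\in K$, put $\mathrm{Tr}_\Phi(a)=\sum_{\tau\in\Phi}\tau(a)$. Then
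$$\widehat{\mathrm{Tr}_\Phi(a)}=\sum_\tau\tau(a)\otimes t_{A,\tau}.\tag{4.1}$$

The numbers $\mathrm{Tr}_\Phi(a)$ span $V$ over $\mathbb Q$. In fact, $\mathrm{Tr}_\Phi(1)$ is a positive integer. If $x$ lies in a CM field $K\subset k$, then $x-\bar x=\mathrm{Tr}_\Phi(x)-\mathrm{Tr}_{\Phi'}(x)$ for two CM types differing only at the inclusion and its conjugate.

So $\hat x\in k\otimes S$ for every $x\in V$. We define a $\mathbb Q$-linear map
$$\mathbf P:V\to k\otimes\Pi,\qquad\mathbf P(x)=(1\otimes P)(\hat x).$$

**Lemma 4.1.** *For every $g\in\Lambda$ there is a correspondence $z$ on an abelian variety such that $L(z;y)=g$ and $\mathrm{Per}(z)=\mathbf P(\iota(z))$.*

*Proof.* By Lemma 1.2 (1) and (2), the polynomials $g$ with this property form a $\mathbb Q$-subalgebra $\Lambda_0\subset\Lambda$.

Let $A$ be of CM type $(K,\Phi)$, and let $a\in K$. The projector on $H^1(A)$ is a polynomial in $[2]^*$. So there is a correspondence $z$ acting as $a$ on $H^1(A)$ and as $0$ in the other degrees. It satisfies
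$$L(z;y)=-\mathrm{Tr}_{K/\mathbb Q}(a)-(y-1)\mathrm{Tr}_\Phi(a),\qquad\mathrm{Per}(z)=-\sum_\tau\tau(a)\otimes\mathrm{per}(H^1(A)_\tau).$$
By (4.1) we have $L(z;y)\in\Lambda_0$. Thus $\Lambda_0$ contains $(y-1)V$, which generates $\Lambda$. ∎

**Lemma 4.2.** *Let $z$ be a correspondence, and let $\alpha\in k$ and $b\in\mathbb Q(\alpha)$. There is a correspondence $z_b$ such that*
$$\widehat{\iota(z_b)}=\sum_\tau\tau(b)\otimes t_{\tau\alpha},\qquad\mathrm{Per}(z_b)=\sum_\tau\tau(b)\otimes\mathrm{per}_{\tau\alpha}(z),$$
*where $\tau$ runs over the embeddings $\mathbb Q(\alpha)\to k$. Moreover $t_\alpha\in S$.*

*Proof.* Choose $g\in\mathbb Q[T]$ with $g(\alpha)=b$ and with $g(\beta)=0$ for every eigenvalue $\beta$ of $z$ not conjugate to $\alpha$. We put $z_b=g(z)$, where powers are taken for composition. The second equality is clear. The first follows from $\iota(z_b)=\sum_\tau\tau(b)h_{\tau\alpha}$.

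By Lemma 1.3, $\widehat{\iota(z_b)}$ lies in $k\otimes S$. For a basis $(b_j)$ of $\mathbb Q(\alpha)$, the matrix $(\tau(b_j))$ is invertible. Hence $t_\alpha\in S$. ∎

**Theorem 2.** *The following statements are equivalent.*

1. *Let $f,g:Y\to X$ be any morphisms between varieties of the same dimension such that $f(y)\ne g(y)$ for all $y\in Y(k)$. Then the correspondence $(f,g)_*[Y]$, which acts as $g_*f^*$, has $\mathrm{Per}=0$.*
2. *Every correspondence $z$ satisfies $\mathrm{Per}(z)=\mathbf P(\iota(z))$.*
3. *Every correspondence $z$ satisfies $\mathrm{per}_\alpha(z)=P(t_\alpha)$ for all $\alpha\in k$.*

*Proof.* (1)⇒(2). Let $z$ be a correspondence. By Lemmas 1.3 and 4.1, there is a correspondence $z'$ with
$$L(z';y)=L(z;y),\qquad \mathrm{Per}(z')=\mathbf P(\iota(z)).$$
By Lemma 1.2 (2), there is a correspondence $w$ with
$$L(w;y)=0,\qquad\mathrm{Per}(w)=\mathrm{Per}(z)-\mathbf P(\iota(z)).$$
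If $w$ is a correspondence on a point, it is zero. Otherwise, by the Corollary of Theorem 1, its pull-back to a covering is homologically equivalent to $\sum m_iZ_i$, where the $Z_i$ are integral and disjoint from the diagonal. Applying (1) to a resolution of $Z_i$, we get $\mathrm{Per}(Z_i)=0$. Hence $\mathrm{Per}(w)=0$ by Lemmas 1.1 and 1.2 (3).

(2)⇒(1). A correspondence without fixed points has $\iota=0$ by Theorem 1.

(2)⇒(3). We apply (2) to the correspondence $z_b$ of Lemma 4.2. This gives
$$\sum_\tau\tau(b)\otimes\big(\mathrm{per}_{\tau\alpha}(z)-P(t_{\tau\alpha})\big)=0$$
for every $b\in\mathbb Q(\alpha)$. Since $(\tau(b_j))$ is invertible, each difference is zero.

(3)⇒(2). This follows from the identity $\sum_\alpha\alpha\otimes t_\alpha=\widehat{\iota(z)}$. ∎

**Corollary.** *Assume statement (1) of Theorem 2. Let $N$ be a Grothendieck motive over $\overline{\mathbb Q}$ for homological equivalence, of rank 1 over a number field $E$ of coefficients. Then its periods are, up to algebraic factors, the CM periods attached by $P$ to its Hodge type.*

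*Proof.* The Lefschetz motive is $H^2$ of a CM elliptic curve, so the assertion is invariant under Tate twists. We may thus assume that $N$ is a direct summand of the motive of a variety $X$. Its realization lies in a single degree $i$, since it has rank 1 over $E$.

A non-zero generator $\alpha$ of $E$ acts through a correspondence $z$ on $X$ that vanishes on the complement of $N$. For $\tau:E\to k$, the $\tau$-component of $N$ is the whole eigenspace of $z$ for $\tau\alpha$. Its period is $(-1)^i\mathrm{per}_{\tau\alpha}(z)$, and its Hodge type is $(-1)^it_{\tau\alpha}$. Now apply (3). ∎

For an abelian field $E$, these CM periods are the products of values of the $\Gamma$-function predicted by Gross and Deligne, by Anderson [A].

## 5. $\ell$-adic cohomology. Motives

We prove the $\ell$-adic analogue of statement (1) of Theorem 2. Let $X$ and $z$ be defined over a number field $K\subset k$, with absolute Galois group $G_K$. Fix an embedding $i:k\to\overline{\mathbb Q}_\ell$. Let $D_\alpha$ be the character of $G_K$ on
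$$\bigotimes_q\big(\det H^q(X,\overline{\mathbb Q}_\ell)_{i(\alpha)}\big)^{\otimes(-1)^q}.$$

**Theorem 3.** *If $\iota(z)=0$, and in particular if $z$ is without fixed points, then*
$$\sum_\alpha\alpha\otimes D_\alpha=0\quad\text{in }\ k\otimes_{\mathbb Z}\mathrm{Hom}(G_K,\overline{\mathbb Q}_\ell^\times).$$

*Proof.* Let $\nu:k\to\mathbb Q$ be a $\mathbb Q$-linear map taking integral values on the eigenvalues of $z$. It suffices to show that $\psi=\prod_\alpha D_\alpha^{\nu(\alpha)}$ has finite order for every such $\nu$.

Extend an embedding $K\to\overline{\mathbb Q}_\ell$ to $j:k\to\overline{\mathbb Q}_\ell$, and put $\sigma=j^{-1}i\in\Gamma$. The Hodge–Tate decomposition is compatible with correspondences [T]. So the Hodge–Tate weight of $\psi$ at this embedding is, up to sign,
$$\sum_\alpha\nu(\alpha)h_{\sigma\alpha}=\nu(\sigma^{-1}\iota(z))=0.$$
A character of $G_K$ with all Hodge–Tate weights zero is locally algebraic with trivial algebraic part. Hence it has finite order ([Se] Chapter III). ∎

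**Remark.** Theorem 2 also holds for motives themselves. Replace $M$ by the category of motives for absolute Hodge cycles over $k$ with coefficients in $k$. Replace $\Pi$ by the group of its objects of rank 1 tensored with $\mathbb Q$, and $\mathrm{per}$ by the determinant. The map $P$ exists by [D2], and the proofs are unchanged. Statement (3) then says that the alternating determinants of the eigenspaces are motives of algebraic Hecke characters up to finite order.

**Remark.** The vanishing for correspondences without fixed points is false in positive characteristic. Let $X$ be a curve of genus at least 2 over $\overline{\mathbb F}_p$, and put $z=x\times X-X\times x$. The line bundle $\mathcal O(z)$ is trivial on $\Delta$.

Since $H^1(X,K_X^{\otimes j})=0$ for $j\ge2$, the kernel of $\mathrm{Pic}(\Delta_m)\to\mathrm{Pic}(\Delta)$ is a quotient of $H^1(X,K_X)$. So $\mathcal O(pz)$ is trivial on every $\Delta_m$. The proof of Proposition 2 applies in this setting and shows that $z$ is without fixed points. This is the phenomenon used by Keel [Ke].

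On the other hand, $z$ acts as $1$ on $H^0$, as $0$ on $H^1$, and as $-1$ on $H^2$. The sum in Theorem 3 is thus $-1\otimes[\overline{\mathbb Q}_\ell(-1)]$, which is non-zero over every finite field of definition. An argument that works uniformly in all characteristics therefore cannot establish the vanishing statement.

## References

[A] G. Anderson, *Logarithmic derivatives of Dirichlet $L$-functions and the periods of abelian varieties*, Compositio Math. 45 (1982).

[AB] M. Atiyah, R. Bott, *A Lefschetz fixed point formula for elliptic complexes II*, Ann. of Math. 88 (1968).

[BEK] S. Bloch, H. Esnault, M. Kerz, *Deformation of algebraic cycle classes in characteristic zero*, Algebraic Geometry 1 (2014).

[CHW] G. Cortiñas, C. Haesemeyer, C. Weibel, *Infinitesimal cohomology and the Chern character to negative cyclic homology*, Math. Ann. 344 (2009).

[De] O. Debarre, *Varieties with ample cotangent bundle*, Compositio Math. 141 (2005).

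[D1] P. Deligne, *Valeurs de fonctions $L$ et périodes d'intégrales*, Proc. Sympos. Pure Math. 33, Part 2 (1979).

[D2] P. Deligne, *Hodge cycles on abelian varieties*, Lecture Notes in Math. 900 (1982).

[F] J. Fresán, *Periods of Hodge structures and special values of the gamma function*, Invent. Math. 208 (2017).

[Go1] T. Goodwillie, *Cyclic homology, derivations, and the free loopspace*, Topology 24 (1985).

[Go2] T. Goodwillie, *Relative algebraic $K$-theory and cyclic homology*, Ann. of Math. 124 (1986).

[Gr] B. Gross, *On the periods of abelian integrals and a formula of Chowla and Selberg*, Invent. Math. 45 (1978).

[Ke] S. Keel, *Basepoint freeness for nef and big line bundles in positive characteristic*, Ann. of Math. 149 (1999).

[Ko] S. Kobayashi, *Differential geometry of complex vector bundles*, Princeton Univ. Press (1987).

[KO] B. Kahn, N. Otsubo, *Periods and CM motives of abelian type*, arXiv:2611.13723.

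[KS] A. Krishna, V. Srinivas, *Zero-cycles and $K$-theory on normal surfaces*, Ann. of Math. 156 (2002).

[KST] M. Kerz, F. Strunk, G. Tamme, *Algebraic $K$-theory and descent for blow-ups*, Invent. Math. 211 (2018).

[M] M. Morrow, *A case of the deformational Hodge conjecture via a pro Hochschild–Kostant–Rosenberg theorem*, C. R. Math. 352 (2014).

[MR] V. Maillot, D. Roessler, *On the periods of motives with complex multiplication and a conjecture of Gross–Deligne*, Ann. of Math. 160 (2004).

[Se] J.-P. Serre, *Abelian $\ell$-adic representations and elliptic curves*, Benjamin (1968).

[Sh] G. Shimura, *Automorphic forms and the periods of abelian varieties*, J. Math. Soc. Japan 31 (1979).

[ST] T. Saito, T. Terasoma, *Determinant of period integrals*, J. Amer. Math. Soc. 10 (1997).

[T] T. Tsuji, *$p$-adic étale cohomology and crystalline cohomology in the semi-stable reduction case*, Invent. Math. 137 (1999), and *Semi-stable conjecture of Fontaine–Jannsen: a survey*, Astérisque 279 (2002).

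[W] C. Weibel, *The Hodge filtration and cyclic homology*, $K$-Theory 12 (1997).
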